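\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lin}{\mathrm{L}}
\newcommand{\Non}{\mathrm{N}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\avx}[1]{\langle #1\rangle_x}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\title{Existence of Lorenz attractors and horseshoes\\ for an active suspension PDE model}
\author{Claude}
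\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kinetic model of Saintillan and Shelley describes swimmers that stir a Stokes fluid. Its simulations are a standard example of chaotic flow in active matter. We prove that the two-dimensional model is chaotic. For pushers of aspect ratio close to two, and for an open set of parameters, it has a Lorenz attractor. The translates of this attractor form an asymptotically stable set, which attracts all small perturbations of the unstable isotropic state. For every elongated shape, including slender rods, the model has a horseshoe on a suitable torus. The proofs use the fact that, for weak angular diffusion, the spatially uniform mode dominates the nonlinear feedback and can be computed explicitly.
\end{abstract}

\tableofcontents

\section{Introduction}

We ask whether the following kinetic system has chaotic solutions:
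\begin{subequations}\label{eq:model}
\begin{align}
\partial_t\Psi&=\sigma\Delta\Psi+\nu\partial_\theta^2\Psi-(p+u)\cdot\nabla\Psi-\partial_\theta(\Omega\Psi),\\
\Omega&=\tfrac12\curl u+\gamma\,p^\perp\cdot E(u)\,p,\\
-\Delta u+\nabla P&=-\chi\,\nabla\cdot\frac1{2\pi}\int_0^{2\pi}p\otimes p\;\Psi\dd\theta,\qquad \nabla\cdot u=0 .
\end{align}
\end{subequations}
The position $x$ lies in a flat two-dimensional torus $\T$. The orientation is $p=(\cos\theta,\sin\theta)$, with $p^\perp=(-\sin\theta,\cos\theta)$, and $E(u)$ is the symmetric part of $\nabla u$. The density $\Psi(t,x,\theta)$ has average one and the velocity $u(t,x)$ has average zero. There is no external force.

\medskip
\textbf{The model.} System \eqref{eq:model} was introduced by Saintillan and Shelley \cite{SS1,SS2} for dilute suspensions of swimmers such as bacteria. Each particle swims at unit speed and is carried by the fluid. It diffuses in position and in angle, with coefficients $\sigma>0$ and $\nu>0$, and it rotates according to Jeffery's law. The shape factor of a spheroid of aspect ratio $r>1$ is $\gamma=(r^2-1)/(r^2+1)$, and slender rods have $\gamma=1$. The particles drive the fluid through a dipolar stress. We take $\chi>0$, which is the case of pushers.

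The isotropic state $\Psi=1$ is unstable when the activity $\chi$ is large enough. The simulations in \cite{SS1,SS2} then show irregular flows which never settle. They are regarded as a model of the collective motion seen in bacterial baths \cite{Dom}, now called active turbulence \cite{ACJ}. Whether the equations themselves have chaotic dynamics has, to our knowledge, remained open. We answer this question in two dimensions.

\medskip
\textbf{State of the art.} Global weak solutions were constructed in \cite{CL}. The rigorous work on long-time behaviour concerns the isotropic state: mixing, enhanced dissipation and nonlinear stability are proved in \cite{AO,CDG1,CDG2}. Beyond the instability threshold, Ohm and Shelley \cite{OS} derived formal amplitude equations for the steady and oscillatory bifurcations and compared them with simulations. A recent weakly nonlinear study is \cite{DS}. We know of no earlier proof that \eqref{eq:model} has a strange attractor or positive entropy, for any parameters.

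Such results are known for some forced fluids. Vakulenko \cite{Vak} realized hyperbolic dynamics in the Boussinesq equations by designing a heat source and a perturbation of gravity. Cadiot \cite{Cad} gave a computer-assisted proof of a horseshoe in Kolmogorov flow. In \eqref{eq:model} there is no forcing to design, and only finitely many parameters can be adjusted.

Our starting point is an idea of Rakotomalala and de Wit \cite{RdW}, who constructed stationary patterns in a kinetic model of ants. Their linearized operator is, in each spatial Fourier mode, a rank-one perturbation of an operator that becomes a multiplier as the angular diffusion tends to zero. In that limit the spatially uniform mode is almost undamped. Its response to the quadratic flux therefore dominates the cubic bifurcation coefficients, and makes them explicit. We apply this idea at a double eigenvalue, where it produces time-dependent dynamics.

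The other main ingredients come from finite-dimensional dynamics. A symmetric double zero eigenvalue coupled to one weakly damped mode leads to the Shimizu--Morioka system \cite{SM}; see \cite{SST,Ruc}, and \cite{KKST} for a recent use. Capi\'nski, Turaev and Zgliczy\'nski \cite{CTZ} proved that this system has a Lorenz attractor. Our horseshoe comes from the Melnikov method for coupled oscillators \cite{HM}.

\medskip
\textbf{Structure of the paper.} Section~\ref{sec:prelim} contains the functional setting, the symmetries and the quoted facts on Lorenz attractors. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:lin} treats the linearized operator, uniformly in $\nu$. In Section~\ref{sec:red} we compute the feedback of the uniform mode and construct the Lorenz attractor. Section~\ref{sec:stab} proves its stability in the whole phase space, and Section~\ref{sec:horse} constructs the horseshoe. The explicit series are in Appendix~\ref{app}.

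\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and functional equation}

We write $\hat\psi_k(\theta)$ for the coefficient of $e^{ik\cdot x}$ in $\psi$, and $\avx\psi=\hat\psi_0$ for the spatial average. The space $H^m$ is the real Sobolev space of functions of $(x,\theta)$ with zero average. The space $H^m_\theta$ is the complex Sobolev space on the circle. On the latter we use the \emph{bilinear} form
\[
\langle f,g\rangle=\frac1{2\pi}\int_0^{2\pi}fg\dd\theta .
\]
The constants $C,c>0$ never depend on $\nu$.

Put $\Psi=1+\psi$, and let $u[\psi]$ and $\Omega[\psi]$ be given by \eqref{eq:model}. The system becomes
\begin{equation}\label{eq:abs}
\partial_t\psi=\Lin\psi+\Non(\psi,\psi),
\end{equation}
where
\begin{align*}
\Lin\psi&=\sigma\Delta\psi+\nu\partial_\theta^2\psi-p\cdot\nabla\psi-\partial_\theta\Omega[\psi],\\
\Non(\psi,\psi')&=-\nabla\cdot(u[\psi]\psi')-\partial_\theta(\Omega[\psi]\psi').
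\end{align*}
The maps $u[\cdot]$ and $\Omega[\cdot]$ are bounded on $H^2$, and products are bounded in $H^2$ in three variables. They vanish on functions of $\theta$ alone. Hence
\begin{equation}\label{eq:bil}
\|\Non(\psi,\psi')\|_{H^1}\le C\|\psi\|_{H^2}\|\psi'\|_{H^2},\qquad \Non(\avx\psi,\cdot)=0 .
\end{equation}
So \eqref{eq:abs} is a semilinear parabolic equation. It generates a smooth local semiflow on $H^2$, whose solutions are smooth for positive times \cite{Hen}. The density $1+\psi$ is positive when $\psi$ is small in $H^2$.

\subsection{Symmetries of the equation}

Every isometry of $\T$, acting at once on $x$ and on $p$, commutes with $\Lin$ and $\Non$. We use the translations and the antipodal reflection,
\[
\mathsf T_b\psi=\psi(x+b,\theta),\qquad \mathsf I\psi=\psi(-x,\theta+\pi).
\]
On a rectangular torus with period $2\pi$ in $x_1$ we also use the glide reflection
\[
\mathsf S\psi=\psi(x_1+\pi,-x_2,-\theta).
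\]
All of these preserve the Sobolev norms.

\subsection{Lorenz attractors}

We use the geometric model of Afraimovich, Bykov and Shilnikov \cite{ABS}, as presented in \cite[Section 1]{CTZ}.

\begin{definition}\label{def:lor}
Let $\Theta_t$ be the flow of a $C^1$ vector field on $\R^n$. Let $\mathcal U$ be a bounded open set with $\Theta_t(\overline{\mathcal U})\subset\mathcal U$ for all large $t$. The largest invariant subset $\Lambda$ of $\mathcal U$ is a \textbf{Lorenz attractor} if the following hold.
\begin{itemize}
\item[(L1)] $\mathcal U$ contains an equilibrium $O$ whose eigenvalues satisfy $l_1>0>l_2>\Re l_j$ for $j\ge3$, and $l_1+l_2>0$.
\item[(L2)] Over $\Lambda$ there is a continuous invariant splitting $N_1\oplus N_2$, with $\dim N_1=2$, such that for $t\ge0$
\begin{gather*}
\|D\Theta_t|_{N_2}\|\le Ce^{-ct},\qquad
\|D\Theta_t|_{N_2}\|\,\|(D\Theta_t|_{N_1})^{-1}\|\le Ce^{-ct},\\
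|\det D\Theta_t|_{N_1}|\ge ce^{ct}.
\end{gather*}
\item[(L3)] There is a cross-section which meets every forward orbit in $\mathcal U$ that does not tend to $O$. A hypersurface of the section, contained in the stable manifold of $O$, divides it into two halves whose points return to the section.
\end{itemize}
\end{definition}

Such a set is compact and asymptotically stable. Every orbit in it has a positive Lyapunov exponent, because areas in $N_1$ expand. In \cite{CTZ} the name Lorenz attractor is reserved for a transitive subset of $\Lambda$. We make no claim of transitivity.

\begin{thm}[\cite{CTZ,ABS}]\label{thm:CTZ}
There exist $\alpha,\lambda>0$ for which the Shimizu--Morioka system
\begin{equation}\label{eq:SM}
X'=Y,\qquad Y'=(1-Z)X-\lambda Y,\qquad Z'=-\alpha Z+X^2
\end{equation}
has a Lorenz attractor. It contains a hyperbolic set equivalent to the suspension of a finite Markov chain with positive entropy. In any dimension, the conditions of Definition~\ref{def:lor} persist under $C^1$-small perturbations of the vector field.
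\end{thm}

The first two assertions are Theorems 3 and 1 of \cite{CTZ}. For the persistence see \cite{ABS} and \cite[Section 1]{CTZ}. We fix such $\alpha$, $\lambda$ and $\mathcal U$ from now on, and denote by $\lambda_-<0<\lambda_+$ the roots of $l^2+\lambda l-1$.

\section{Statement of the Main Result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\T$ be a rectangular torus with period $2\pi$ in $x_1$ and a strictly smaller period in $x_2$. There are $\gamma_0,\nu_0>0$ and an open set $\mathcal P$ of parameters $(\chi,\sigma,\nu,\gamma)$ with the following properties. For every $0<\nu<\nu_0$ and $|\gamma-\frac35|<\gamma_0$, some $(\chi,\sigma,\nu,\gamma)$ belongs to $\mathcal P$. For every parameter in $\mathcal P$, equation \eqref{eq:abs} has a compact invariant set $\Lambda\subset H^2$, consisting of smooth solutions with $1+\psi>0$, such that:
\begin{itemize}
\item[(i)] $\Lambda$ lies on a finite-dimensional locally invariant $C^1$ manifold, and it is a Lorenz attractor of the induced vector field. Its equilibrium $O$ is the isotropic state $\psi=0$.
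\item[(ii)] The flow on $\Lambda$ has positive topological entropy and infinitely many periodic orbits. Every solution in $\Lambda$ has a positive Lyapunov exponent.
\item[(iii)] The set $\mathcal K=\bigcup_b\mathsf T_b\Lambda$ is asymptotically stable in $H^2$, with no symmetry imposed on the perturbations.
\end{itemize}
\end{thm}

Since $0\in\mathcal K$, the theorem describes what follows the instability of the isotropic state.

\begin{cor}
For parameters in $\mathcal P$ the isotropic state is unstable. Every solution that starts close enough to it in $H^2$ is global and converges to $\mathcal K$. No steady or periodic solution in $\mathcal K$ is linearly stable.
\end{cor}

The second theorem covers all elongated shapes.

\begin{thm}\label{thm:horse}
For every $\gamma\in(0,1]$ there are a rhombic torus and $\nu_0>0$ such that the following holds. For each $0<\nu<\nu_0$ there are $\chi,\sigma>0$ for which \eqref{eq:model} has a horseshoe of smooth positive solutions. That is, an iterate of a return map is conjugate, on a compact invariant set, to the full shift on two symbols. In particular the topological entropy is positive.
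\end{thm}

We add three comments.

First, both results take place near the point
\begin{equation}\label{eq:star}
\nu=0,\qquad \sigma=\sigma_*=\frac1{\sqrt3},\qquad \kappa:=\frac{\chi\gamma}2=\kappa_*=\frac{3\sqrt3}2 ,
\end{equation}
where two real branches of the dispersion relation of \cite{SS2,OS} merge at zero. The solutions in $\Lambda$ have size $O(\nu^{3/2})$ and vary on the time scale $1/\nu$. To leading order the fluid velocity is a shear flow proportional to $X(t)\sin x_1$, the mean nematic order is proportional to $Z(t)$, and $X,Z$ obey \eqref{eq:SM}.

Second, the value $\gamma=3/5$ corresponds to aspect ratio two. In general the shear flow drives infinitely many angular harmonics of the uniform mode, all with damping of order $\nu$. At $\gamma=3/5$ a cancellation leaves exactly one of them, and this is why \eqref{eq:SM} appears.

Third, Theorem~\ref{thm:main} relies on Theorem~\ref{thm:CTZ}, whose published proof is computer-assisted. Nothing else in this paper is, and Theorem~\ref{thm:horse} does not use it. The horseshoe is not attracting. We do not treat attractors for $\gamma=1$, three dimensions, or chaos in space.

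\section{Linearized Operator}\label{sec:lin}

Throughout, $\frac12\le\sigma\le1$, $0\le\nu\le\frac12$, and $\kappa$ is close to $\kappa_*$. A superscript $*$ denotes the value at the point \eqref{eq:star}.

\subsection{Partial Fourier decomposition}

Let $k\neq0$, and measure $\theta$ from the direction of $k$. Put $\mathsf e=\sin2\theta$. For $\psi=f(\theta)e^{ik\cdot x}$, the Stokes equation gives a flow orthogonal to $k$ with shear rate $\frac\chi2\langle\mathsf e,f\rangle e^{ik\cdot x}$. Therefore
\begin{equation}\label{eq:Omega}
\Omega[\psi]=\frac{\kappa}{2\gamma}\langle\mathsf e,f\rangle\,(1+\gamma\cos2\theta)\,e^{ik\cdot x},
\end{equation}
and $\Lin$ acts on this mode as
\[
\Lin_k=-\mathsf A_k+\kappa\,\mathsf e\langle\mathsf e,\cdot\rangle,\qquad
\mathsf A_k=\sigma|k|^2+i|k|\cos\theta-\nu\partial_\theta^2 .
\]
On the uniform mode it acts as $\Lin_0=\nu\partial_\theta^2$. Define
\[
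R_k(\mu)=(\mu+\mathsf A_k)^{-1},\qquad \Dis_k(\mu)=1-\kappa\langle\mathsf e,R_k(\mu)\mathsf e\rangle .
\]
Then
\begin{equation}\label{eq:res}
(\mu-\Lin_k)^{-1}f=R_k(\mu)f+\frac{\kappa\langle\mathsf e,R_k(\mu)f\rangle}{\Dis_k(\mu)}R_k(\mu)\mathsf e .
\end{equation}
In the half-plane of the next lemma, the eigenvalues of $\Lin_k$ are the zeros of $\Dis_k$, with the same algebraic multiplicities \cite[Chapter IV, \S6]{Kato}.

\begin{lem}\label{lem:res}
For $\Re\mu\ge-|k|^2/4$ and every $m\ge0$,
\begin{gather*}
\|R_k(\mu)f\|_{H^m_\theta}\le C_m|k|^{-2}\|f\|_{H^m_\theta},\qquad
|\Dis_k(\mu)-1|\le \frac{C}{|k|^2+|\mu|},\\
\|(R_k(\mu)-R_k^*(\mu))f\|_{H^m_\theta}\le C_m(\nu+|\sigma-\sigma_*|)\|f\|_{H^{m+2}_\theta}.
\end{gather*}
\end{lem}

\begin{proof}
Let $(\mu+\mathsf A_k)g=f$. Multiplying by $\bar g$ and taking real parts gives $|k|^2\|g\|_{L^2}\le4\|f\|_{L^2}$. Differentiating $m$ times produces a commutator bounded by $C|k|\|g\|_{H^{m-1}_\theta}$. Since $|k|$ is bounded below on a fixed torus, the first estimate follows by induction. The second follows from the first and from $\mu R_k\mathsf e=\mathsf e-R_k\mathsf A_k\mathsf e$. The third follows from
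\[
R_k-R_k^*=R_k\big(\nu\partial_\theta^2-(\sigma-\sigma_*)|k|^2\big)R_k^* .\qedhere
\]
\end{proof}

For $\Re z>0$ let $\zeta$ be the solution of $z=(\zeta^{-1}-\zeta)/2$ with $|\zeta|<1$. Appendix~\ref{app} shows that
\begin{equation}\label{eq:F0}
F_0(z):=\Big\langle\mathsf e,\frac{\mathsf e}{z+i\cos\theta}\Big\rangle=2z\zeta^2=\zeta-\zeta^3,
\end{equation}
and that $F_0(\sigma_*)=1/\kappa_*$, $F_0'(\sigma_*)=0$ and $F_0''(\sigma_*)=-\sqrt3/2$.

\subsection{Spectral analysis}

\begin{lem}\label{lem:zeros}
If $|k|>1$, then $\Dis_k^*$ has no zero with $\Re\mu\ge0$. If $|k|=1$, its only such zero is $\mu=0$, which is double. If $|k|<1$, it has no zero on the imaginary axis.
\end{lem}

\begin{proof}
We have $\Dis_k^*(\mu)=1-\kappa_*|k|^{-1}F_0(z)$ with $z=\mu/|k|+|k|/\sqrt3$. Setting $y=\sqrt3\,\zeta$, the equation $\Dis_k^*=0$ becomes
\[
y^3-3y+2|k|=0 .
\]
Let $|k|\ge1$, and write $|k|=4s^3-3s$ with $s\ge1$. The cubic factors as $(y+2s)(y^2-2sy+4s^2-3)$. The roots of the quadratic factor are conjugate, with squared modulus $4s^2-3$. So every root has $|y|\ge1$, with equality only for the double root $y=1$ at $|k|=1$. On the other hand, $\Re\mu\ge0$ implies
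\[
\frac1{\sqrt3}\le\Re z\le\frac12\big(|\zeta|^{-1}-|\zeta|\big),
\]
and thus $|y|\le1$. This proves the first two claims.

For $|k|<1$ the three roots are real, so every zero $\mu$ is real. If $\mu=0$, then $|k|=\sqrt3z$, and $2\kappa_*z\zeta^2=|k|$ gives $\zeta^2=1/3$. This forces $|k|=1$.
\end{proof}

Now let $|k|=1$ and drop the index $k$ from $R_k$ and $\Dis_k$. We have $\Dis(\mu)=1-\kappa F_\nu(\sigma+\mu)$, where $F_\nu$ is analytic. It is real on the real axis, because complex conjugation of $\mathsf A_k$ amounts to the shift $\theta\mapsto\theta+\pi$. By Lemma~\ref{lem:res}, $F_\nu\to F_0$ uniformly on a complex neighbourhood of $\sigma_*$. Hence, for small $\nu$, the function $F_\nu$ is strictly concave on a fixed interval around $\sigma_*$, with a maximum at a point $z_\nu\to\sigma_*$.

\begin{lem}\label{lem:tune}
For small $\nu$ and small real $\mu_-\le\mu_+$, there are $\kappa,\sigma$ such that $\mu_\pm$ are zeros of $\Dis$, counted with multiplicity. At fixed $\nu$, $(\kappa,\sigma)\to(1/F_\nu(z_\nu),z_\nu)$ as $\mu_\pm\to0$. Moreover $(\kappa,\sigma)\to(\kappa_*,\sigma_*)$ as $(\nu,\mu_\pm)\to0$.
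\end{lem}

\begin{proof}
By the intermediate value theorem, $F_\nu(\sigma+\mu_+)=F_\nu(\sigma+\mu_-)$ for some $\sigma$ in $[z_\nu-\mu_+,z_\nu-\mu_-]$. Take $\kappa=1/F_\nu(\sigma+\mu_+)$.
\end{proof}

Suppose from now on that $\Dis$ has real zeros $\mu_-\le\mu_+$, and that
\[
\varrho=\nu+|\sigma-\sigma_*|+|\kappa-\kappa_*|+|\mu_+|+|\mu_-|
\]
is small. By Rouch\'e's theorem there are no other zeros near the origin. We need a basis of the critical space that does not degenerate when $\mu_+$ and $\mu_-$ merge. Set
\begin{gather*}
\varphi_0=-R(\mu_+)R(\mu_-)\mathsf e,\qquad \varphi_1=\Lin_k\varphi_0,\qquad
\phi=\frac{\mathsf e}{\sigma_*+i\cos\theta},\qquad c_0=\frac{\sqrt3}4,\\
\mathsf a[\psi]=c_0^{-1}\langle\varphi_0,\hat\psi_k\rangle,\qquad
\mathsf b[\psi]=c_0^{-1}\langle\varphi_1,\hat\psi_k\rangle .
\end{gather*}

\begin{prop}\label{prop:coord}
The functions $\varphi_0,\varphi_1$ span the spectral subspace of $\Lin_k$ for $\mu_\pm$, and the complementary spectral subspace is $\{\mathsf a=\mathsf b=0\}$. Let $w_0,w_1$ be the basis of the former that is dual to $\mathsf a,\mathsf b$. In every $H^m_\theta$, all four functions are bounded, and
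\begin{equation}\label{eq:w0}
w_0=\phi+O(\varrho),\qquad\varphi_1=\phi+O(\varrho).
\end{equation}
For a solution of \eqref{eq:abs}, the coordinates $A=\mathsf a[\psi]$ and $B=\mathsf b[\psi]$ satisfy
\begin{equation}\label{eq:AB}
\begin{aligned}
\dot A&=B+\mathsf a[\Non(\psi,\psi)],\\
\dot B&=(\mu_++\mu_-)B-\mu_+\mu_-A+\mathsf b[\Non(\psi,\psi)].
\end{aligned}
\end{equation}
The translation $\mathsf T_b$ multiplies $(A,B)$ by $e^{ik\cdot b}$, and $\mathsf I$ conjugates it. If $k=(1,0)$, then $\mathsf S$ fixes it.
\end{prop}

\begin{proof}
By the resolvent identity, $\langle\mathsf e,\varphi_0\rangle$ is the divided difference of $F_\nu$ at the points $\sigma+\mu_\pm$. So it vanishes. It follows that
\[
(\Lin_k-\mu_-)\varphi_0=R(\mu_+)\mathsf e,\qquad(\Lin_k-\mu_+)R(\mu_+)\mathsf e=0 .
\]
The operator $\Lin_k$ is symmetric for $\langle\cdot,\cdot\rangle$. This gives \eqref{eq:AB} and the invariance of $\{\mathsf a=\mathsf b=0\}$.

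By Lemma~\ref{lem:res}, $\varphi_1=\phi+O(\varrho)$ and $\varphi_0=-\phi/(\sigma_*+i\cos\theta)+O(\varrho)$. Hence
\begin{align*}
\langle\varphi_1,\varphi_1\rangle&=-F_0'(\sigma_*)+O(\varrho)=O(\varrho),\\
\langle\varphi_0,\varphi_1\rangle&=-\tfrac12F_0''(\sigma_*)+O(\varrho)=c_0+O(\varrho).
\end{align*}
The Gram matrix is thus uniformly invertible, and $w_0=\varphi_1+O(\varrho)$. The spectral subspace has dimension two, so it is the span of $\varphi_0,\varphi_1$. Finally, each $\varphi_j$ is odd in $\theta$ and satisfies $\overline{\varphi_j(\theta)}=\varphi_j(\theta+\pi)$. This gives the action of the symmetries.
\end{proof}

\begin{prop}\label{prop:semi}
Let $\T$ be as in Theorem~\ref{thm:main}, let $k=(1,0)$, and let $\varrho$ be small. If $\avx\psi=0$ and $\mathsf a[\psi]=\mathsf b[\psi]=0$, then
\[
\|e^{t\Lin}\psi\|_{H^2}\le Ce^{-ct}\min\big\{\|\psi\|_{H^2},\ (\nu t)^{-1/2}\|\psi\|_{H^1}\big\}.
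\]
On this subspace $\Lin^{-1}$ is uniformly bounded in $H^2$.
\end{prop}

\begin{proof}
Call this subspace $W$. All nonzero wave vectors other than $\pm(1,0)$ have length greater than one. By Lemma~\ref{lem:res}, $|\Dis_k|\ge\frac12$ outside a finite set of $k$ and a bounded set of $\mu$. On the remaining compact set $\Dis_k$ converges uniformly to $\Dis_k^*$. By Lemma~\ref{lem:zeros} and Rouch\'e's theorem, there is $c>0$ such that $\mu_\pm$ are the only zeros in $\Re\mu\ge-2c$. Moreover, $|\Dis_k|$ is bounded below in this half-plane outside the disc $|\mu|<c$.

Outside that disc, \eqref{eq:res} and Lemma~\ref{lem:res} bound the resolvent of $\Lin$ on $W$ in $H^2$. The restricted resolvent is holomorphic inside the disc, so the maximum principle gives the same bound there.

For solutions of the linear equation and $m=1,2$, the energy estimate reads
\[
\frac{\mathrm d}{\mathrm dt}\|\psi\|_{H^m}^2+\nu\|\psi\|_{H^{m+1}}^2\le C\|\psi\|_{H^m}^2 .
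\]
Indeed, $\sigma\ge\nu$, the commutators with $p\cdot\nabla$ have order $m$, and $\partial_\theta\Omega[\cdot]$ is bounded. In particular $\|e^{t\Lin}\|_{H^2\to H^2}\le e^{Ct}$. The Gearhart--Pr\"uss theorem gives decay on $W$ at the rate $c$, with a constant depending only on this growth bound and on the resolvent bound \cite{HS}.

The energy estimates also give $\nu t\|e^{t\Lin}\psi\|_{H^2}^2\le C\|\psi\|_{H^1}^2$ for $t\le1$. We combine the two bounds and decrease $c$.
\end{proof}

\section{Analysis of the Reduced Dynamics}\label{sec:red}

\subsection{Coefficients of the uniform mode}

Let $|k|=1$ and $\Phi=2\Re(Aw_0e^{ik\cdot x})$. The flow $u[\Phi]$ is orthogonal to $k$, so it does not transport $\Phi$. By \eqref{eq:Omega} and \eqref{eq:w0}, for a function $g(\theta)$,
\begin{equation}\label{eq:feed}
\avx{\Non(\Phi,\Phi)}=|A|^2\big(\mathsf m+O(\varrho)\big),\qquad
\mathsf b[\Non(\Phi,g)]=A\big(\ell(g)+O(\varrho)\|g\|_{L^2}\big),
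\end{equation}
where the first error is measured in any $H^m_\theta$, and
\[
\mathsf m=-\frac1\gamma\,\partial_\theta\big((1+\gamma\cos2\theta)\Re\phi\big),\qquad
\ell(g)=\frac1{2\gamma c_0}\big\langle(1+\gamma\cos2\theta)\,\partial_\theta\phi,\,g\big\rangle .
\]
Thus $\mathsf m$ is the source that the wave creates in the uniform mode, and $\ell$ is the effect of the uniform mode on the wave.

\begin{lem}\label{lem:coef}
We have
\[
\mathsf m=-\frac{8}{3\sqrt3\,\gamma}\sum_{j\ge1}j\,y_j\cos2j\theta,\qquad
\ell\big(\cos2j(\theta-\omega)\big)=\frac8{9\gamma}\,r_j\cos2j\omega ,
\]
where $y_1=1-\gamma/6$, $r_1=1-\gamma/3$, and for $j\ge2$
\[
y_j=(-3)^{-j}(5\gamma-3),\qquad r_j=(-3)^{-j}\big(j(5\gamma-3)-4\gamma\big).
\]
In particular, for $\gamma=3/5$,
\begin{equation}\label{eq:35}
\mathsf m=-\frac4{\sqrt3}\cos2\theta,\qquad\ell(\cos2\theta)=\frac{32}{27}.
\end{equation}
\end{lem}

The computation is in Appendix~\ref{app}.

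\subsection{Reduction to finite dimension}

In the rest of this section and in Section~\ref{sec:stab}, $\T$ is as in Theorem~\ref{thm:main} and $k=(1,0)$. Put
\[
\delta=\frac{4\nu}\alpha,\qquad
\eps^2=|\gamma-\tfrac35|+|\kappa-\kappa_*|+|\sigma-\sigma_*|+\nu^{1/2}.
\]
Let $\mathcal P$ be the set of parameters with $\nu>0$ and $\eps<\eps_0$ for which $\Dis$ has real zeros satisfying
\begin{equation}\label{eq:P}
|\mu_\pm/\delta-\lambda_\pm|<\nu .
\end{equation}
The constant $\eps_0$ will be taken small. The zeros in \eqref{eq:P} are simple, so $\mathcal P$ is open. By Lemma~\ref{lem:tune}, it contains a point for every small $\nu$ and every $\gamma$ near $3/5$. On $\mathcal P$ we have $\varrho+\delta^{1/2}\le C\eps^2$.

Fix an integer $n_0\ge4$, to be chosen below. Every $\psi\in H^2$ can be written uniquely as
\begin{equation}\label{eq:ansatz}
\psi=c_1\delta^{3/2}\Phi-\frac{27}{32}\delta^2Z\cos2\theta+\delta^3\Xi+\eps\delta^2(q+\eta),
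\qquad c_1^2=\frac{27\sqrt3}{128},
\end{equation}
with the following terms.
\begin{itemize}
\item $\Phi=2\Re\big((Xw_0+\delta Yw_1)e^{ix_1}\big)$, where $X,Y$ are complex. The number $Z$ is real.
\item $\Xi=-c_1^2\,\Lin^{-1}\big(\Non(\Phi,\Phi)-\avx{\Non(\Phi,\Phi)}\big)$. It contains only the modes $\pm2k$. It is a quadratic function of $(X,Y)$, with coefficients bounded in $H^2$.
\item $q(\theta)$ is a trigonometric polynomial of degree at most $n_0$, orthogonal to $1$ and to $\cos2\theta$.
\item $\eta$ satisfies $\mathsf a[\eta]=\mathsf b[\eta]=0$, and $\avx\eta$ has only harmonics of order greater than $n_0$.
\end{itemize}
A prime denotes the derivative with respect to $\tau=\delta t$. We write $\xi=(X,Y,Z,q)$, and use the $H^2$ norm for $q$.

\begin{prop}\label{prop:scaled}
For parameters in $\mathcal P$, equation \eqref{eq:abs} is equivalent to
\begin{equation}\label{eq:scaled}
\begin{aligned}
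X'&=Y+\eps G^X, &\qquad q'&=\tfrac\alpha4\partial_\theta^2q+\eps G^q,\\
Y'&=(1-Z)X-\lambda Y+\eps G^Y, &\qquad \eta'&=\delta^{-1}\Lin\eta+\eps G^\eta,\\
Z'&=-\alpha Z+|X|^2+\eps G^Z .
\end{aligned}
\end{equation}
The remainders are polynomials in $(\xi,\eta)$ and their conjugates, and vanish at the origin. Their degrees and coefficients are bounded uniformly on $\mathcal P$, when $\eta$ is measured in $H^2$ and $G^\eta$ in $H^1$. The term $G^q$ depends only on $(X,Y,\eta-\avx\eta)$ and has no linear part. The system is equivariant under $\mathsf T_b$, $\mathsf I$ and $\mathsf S$.
\end{prop}

\begin{proof}
In this proof, $O(s)$ denotes $s$ times a polynomial with uniformly bounded coefficients. By \eqref{eq:bil} and $\delta\le C\eps$,
\begin{equation}\label{eq:Nexp}
\Non(\psi,\psi)=c_1^2\delta^3\Non(\Phi,\Phi)-\frac{27}{32}c_1\delta^{7/2}Z\,\Non(\Phi,\cos2\theta)+O(\eps\delta^{7/2})
\end{equation}
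in $H^1$. The first term contains only the modes $0,\pm2k$, and the second only the modes $\pm k$. By \eqref{eq:feed}, \eqref{eq:35} and the definition of $\eps$,
\begin{equation}\label{eq:two}
\avx{\Non(\Phi,\Phi)}=-\frac4{\sqrt3}|X|^2\cos2\theta+O(\eps^2),\qquad
\mathsf b[\Non(\Phi,\cos2\theta)]=\frac{32}{27}X+O(\eps^2).
\end{equation}

We have $A=c_1\delta^{3/2}X$ and $B=c_1\delta^{5/2}Y$. Inserting \eqref{eq:P}, \eqref{eq:Nexp} and \eqref{eq:two} into \eqref{eq:AB} gives
\[
X'=Y+O(\delta),\qquad Y'=X-\lambda Y-XZ+O(\eps).
\]
The $\cos2\theta$ component of the uniform mode satisfies
\[
-\frac{27}{32}\delta^3Z'=\frac{27}{32}\,4\nu\delta^2Z-\frac4{\sqrt3}c_1^2\delta^3|X|^2+O(\eps^2\delta^3).
\]
By the choice of $\delta$ and $c_1$, this is the equation for $Z$.

It remains to project on the components $q+\eta$. The term $\delta^3\Lin\Xi$ cancels the modes $\pm2k$ in \eqref{eq:Nexp}, and $\delta^3\partial_t\Xi=O(\delta^4)$. By \eqref{eq:two},
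\[
\eps\delta^3(q+\eta)'=\eps\delta^2\Lin(q+\eta)+O(\eps^2\delta^3)+O(\delta^{7/2}).
\]
Since $\delta^{1/2}\le C\eps^2$, division by $\eps\delta^3$ gives the last two equations.

Finally, $\avx{\Non(\psi,\psi)}$ is a quadratic form in $\psi-\avx\psi$, which gives the claim on $G^q$. The decomposition \eqref{eq:ansatz} commutes with the symmetries.
\end{proof}

Choose $R_0$ such that $\overline{\mathcal U}$ lies in the ball of radius $R_0-2$. In \eqref{eq:scaled}, multiply $XZ$ and $|X|^2$ by a smooth cut-off function of $|X|^2+|Y|^2+Z^2$. Multiply the remainders by one of $|\xi|^2+\|\eta\|_{H^2}^2$. We take both cut-offs equal to one when $|\xi|\le R_0$ and $\|\eta\|_{H^2}\le1$. They preserve the symmetries.

We now fix $n_0$ so large that $\alpha n_0^2/4$ exceeds the Lipschitz constant of the cut-off $(X,Y,Z)$ field at $\eps=0$, and that
\[
\varpi_1:=\frac{\alpha n_0^2}4+1<\varpi_2:=\frac{\alpha(n_0+1)^2}4-1 .
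\]

\begin{prop}\label{prop:IM}
If $\eps_0$ is small, the cut-off system has an invariant graph $\eta=h(\xi)$. The map $h$ is equivariant, $h(0)=0$, and $\|h\|_{C^1}\le C\eps$ with values in $H^2$. Every solution satisfies
\begin{equation}\label{eq:attr}
\|\eta(\tau)-h(\xi(\tau))\|_{H^2}\le Ce^{-\varpi_1\tau}\|\eta(0)-h(\xi(0))\|_{H^2}.
\end{equation}
\end{prop}

\begin{proof}
We follow the Lyapunov--Perron construction \cite[Section 6.1]{Hen} and check that the constants are uniform. Apply Proposition~\ref{prop:semi} to $\eta-\avx\eta$ and the heat kernel to $\avx\eta$. Since $\nu t=\alpha\tau/4$, we obtain for small $\delta$
\begin{equation}\label{eq:semi2}
\|e^{\tau\Lin/\delta}\eta\|_{H^2}\le Ce^{-\varpi_2\tau}\min\big\{\|\eta\|_{H^2},\ \tau^{-1/2}\|\eta\|_{H^1}\big\}.
\end{equation}
Fix $\vartheta\in(0,1)$ with $(1+\vartheta)\varpi_1<\varpi_2$. Let $\mathcal B$ be the unit ball of maps $h$ of class $C^{1,\vartheta}$. It is complete for the supremum norm.

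For $h\in\mathcal B$, let $\xi_h(\tau)$ solve the $\xi$-equation with $\eta=h(\xi)$ and $\xi_h(0)=\xi$. For small $\eps$ this vector field has Lipschitz constant at most $\varpi_1$. Gronwall's lemma gives, for $\tau\ge0$,
\begin{gather*}
|D_\xi\xi_h(-\tau)|\le e^{\varpi_1\tau},\qquad
[D_\xi\xi_h(-\tau)]_{\vartheta}\le Ce^{(1+\vartheta)\varpi_1\tau},\\
|\xi_h(-\tau)-\xi_{\tilde h}(-\tau)|\le Ce^{\varpi_1\tau}\|h-\tilde h\|_\infty .
\end{gather*}
Define
\[
(\mathcal Th)(\xi)=\eps\int_0^\infty e^{\tau\Lin/\delta}\,G^\eta\big(\xi_h(-\tau),h(\xi_h(-\tau))\big)\dd\tau .
\]
By \eqref{eq:semi2}, $\|\mathcal Th\|_{C^{1,\vartheta}}\le C\eps$ and $\|\mathcal Th-\mathcal T\tilde h\|_\infty\le C\eps\|h-\tilde h\|_\infty$. The unique fixed point has an invariant graph. It is equivariant by uniqueness.

Along any solution, $z=\eta-h(\xi)$ satisfies $z'=\delta^{-1}\Lin z+\eps r$ with $\|r\|_{H^1}\le C\|z\|_{H^2}$. Duhamel's formula and \eqref{eq:semi2} give \eqref{eq:attr}. Applying \eqref{eq:attr} to the zero solution shows that $h(0)=0$.
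\end{proof}

\subsection{Existence of the Lorenz attractor}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i) and (ii)]
Let $\mathcal S$ be the space of those $\xi$ that are fixed by $\mathsf I$ and $\mathsf S$. By Proposition~\ref{prop:coord}, it is given by
\[
X,Y\in\R,\qquad q=\sum_{2\le j\le n_0/2}q_j\cos2j\theta .
\]
The graph of $h$ over $\mathcal S$ is invariant. On it, in the ball $|\xi|\le R_0$, the vector field is within $C\eps$ in $C^1$ of the product of \eqref{eq:SM} with
\begin{equation}\label{eq:qj}
q_j'=-\alpha j^2q_j,\qquad 2\le j\le n_0/2 .
\end{equation}
We show that this product has a Lorenz attractor in $\mathcal U\times\{|q|<1\}$.

The equilibria of \eqref{eq:SM} other than the origin have characteristic polynomial $l(l+\lambda)(l+\alpha)+2\alpha$, which has no positive root. So $O$ is the origin. Its eigenvalues are $\lambda_\pm$ and $-\alpha$. Since $\lambda_++\lambda_-<0$, condition (L1) forces $l_2=-\alpha$. The rates in \eqref{eq:qj} are at least $4\alpha$, so (L1) holds for the product. Condition (L3) holds for the product of the cross-section with the ball.

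For (L2) we add the $q$-directions to $N_2$. Only the domination needs a proof. It follows from the bound
\begin{equation}\label{eq:dom}
\|(D\Theta_\tau|_{N_1})^{-1}\|\le Ce^{2\alpha\tau}
\end{equation}
on the attractor of \eqref{eq:SM}. The logarithm of the left side is continuous and subadditive. Its uniform growth rate is therefore the supremum of its growth rates over the ergodic invariant measures \cite{Sch}. By (L3), $O$ is the only equilibrium in $\mathcal U$, and at $O$ the rate is $\alpha$. Any other ergodic measure has a zero Lyapunov exponent, from the flow direction. This exponent belongs to $N_1$, since $N_2$ is contracted. The second exponent on $N_1$ is positive by area expansion. So the rate is zero, and \eqref{eq:dom} follows.

By Theorem~\ref{thm:CTZ}, for small $\eps_0$ the field on the graph over $\mathcal S$ has a Lorenz attractor $\Lambda$. Its equilibrium is $\xi=0$, which is the isotropic state. The cut-offs are inactive near $\Lambda$. So \eqref{eq:ansatz} identifies $\Lambda$ with an invariant set of \eqref{eq:abs} of size $O(\nu^{3/2})$ in $H^2$. This proves (i).

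The hyperbolic set of Theorem~\ref{thm:CTZ} is also hyperbolic for the product. By structural stability it persists inside $\Lambda$, up to a change of time. This gives positive entropy and infinitely many periodic orbits. The positive Lyapunov exponents come from (L2).
\end{proof}

\section{Stability of the Attractor}\label{sec:stab}

We must now control perturbations that break the symmetries. The translates of $\mathcal S$ do not form a manifold, because they all meet where $X=Y=0$. We therefore use the following form of the reduction principle for stability; compare \cite{SF}.

\begin{lem}\label{lem:redu}
Consider a semiflow on a Banach space that is Lipschitz in the initial datum, uniformly for bounded times. Let $\Sigma$ be a closed, locally compact, forward invariant set. Let $\mathcal K\subset\Sigma$ be compact, invariant and asymptotically stable within $\Sigma$. Suppose that a continuous function $\rho\ge0$ vanishes on $\Sigma$ and satisfies $\dist(\cdot,\Sigma)\le C\rho^{1/2}$ in a neighbourhood of $\mathcal K$. Suppose also that
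\[
\rho(y(\tau))\le Ce^{-c\tau}\rho(y(0))
\]
for as long as a solution $y$ stays in that neighbourhood. Then $\mathcal K$ is asymptotically stable in the whole space.
\end{lem}

\begin{proof}
Let $r>0$ be small. Choose $r_1<r/2$ and $T>0$ such that every orbit in $\Sigma$ starting within $2r_1$ of $\mathcal K$ stays within $r/2$ of it, and is within $r_1/2$ at time $T$.

By Lipschitz dependence there is $\rho_0>0$ with the following property. An orbit that starts within $r_1$ of $\mathcal K$, with $\rho\le\rho_0$, stays within $r$ up to time $T$ and is within $r_1$ at time $T$.

Suppose that $y(0)$ is within $r_1$ of $\mathcal K$ and that $C\rho(y(0))\le\rho_0$. Induction over the times $nT$ shows that the orbit stays within $r$ of $\mathcal K$ forever. Then $\rho(y(\tau))\to0$. So the $\omega$-limit set is a nonempty compact invariant subset of $\Sigma$ within $r$ of $\mathcal K$. For small $r$, such a set is contained in $\mathcal K$.
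\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (iii)]
We first work on the graph of $h$, in the coordinate $\xi$. Write $v=(X,Y)$. Let $q^a$ be the component of $q$ orthogonal to the functions $\cos2j\theta$, and put $J=\Im(\bar XY)$. The union of the translates of $\mathcal S$ is the invariant set
\[
\Sigma=\{J=0,\ q^a=0\}.
\]
For real vectors $v,\tilde v$ we have $|v-e^{is}\tilde v|\ge\min_\pm|v\mp\tilde v|$. Hence a point of $\mathcal S$ that is close to $\mathcal K$ is close to $\Lambda$ or to $\mathsf T_{(\pi,0)}\Lambda$. It follows that $\mathcal K$ is asymptotically stable within $\Sigma$.

In the ball $|\xi|\le R_0$, system \eqref{eq:scaled} gives
\begin{equation}\label{eq:J}
J'=-\lambda J+\eps\,\mathcal E(\xi),\qquad (q^a)'=\tfrac\alpha4\partial_\theta^2q^a+\eps\,\mathcal F(\xi).
\end{equation}
Here $\mathcal E=\Im(\overline{G^X}Y+\bar XG^Y)$, and $\mathcal F$ is the corresponding component of $G^q$, both evaluated on the graph. The decay of $J$ at $\eps=0$ is familiar from the complex Lorenz equations \cite{FGM}. Both $\mathcal E$ and $\mathcal F$ vanish on $\Sigma$, because $\Sigma$ is invariant.

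When $v=0$, the point $\xi$ is fixed by all translations. By equivariance, $G^X$, $G^Y$ and $h-\avx h$ vanish there, so they are bounded by $C|v|$. Using the structure of $G^q$ in Proposition~\ref{prop:scaled}, we deduce
\begin{equation}\label{eq:grad}
|D\mathcal E(\xi)|+|D\mathcal F(\xi)|\le C|v| .
\end{equation}

We have $4J=|X-iY|^2-|X+iY|^2$. Given $\xi$, define $\tilde\xi\in\Sigma$ by setting $q^a=0$ and shrinking the larger of $X\pm iY$ radially until their moduli agree. Then $|v|$ does not increase along the segment from $\xi$ to $\tilde\xi$, and
\[
|\xi-\tilde\xi|\le|q^a|+\frac{2|J|}{|v|}\le|q^a|+2|J|^{1/2},
\]
where the quotient is omitted if $v=0$. With \eqref{eq:grad}, the first inequality gives
\[
|\mathcal E|+|\mathcal F|\le C(|J|+|q^a|).
\]
For small $\eps$, \eqref{eq:J} now shows that $\rho=(J^2+|q^a|^2)^{1/2}$ decays exponentially. Also $\dist(\xi,\Sigma)\le C\rho^{1/2}$. By Lemma~\ref{lem:redu}, $\mathcal K$ is asymptotically stable within the graph of $h$.

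We apply Lemma~\ref{lem:redu} again, to the cut-off system, with the whole graph in the role of $\Sigma$ and with $\rho=\|\eta-h(\xi)\|_{H^2}$. Its hypothesis is \eqref{eq:attr}. The cut-offs are inactive near $\mathcal K$, so $\mathcal K$ is asymptotically stable for \eqref{eq:abs}.
\end{proof}

\section{Horseshoes for Every Shape}\label{sec:horse}

We now fix any $\gamma\in(0,1]$. We use two waves and amplitudes so small that the uniform mode is slaved to them. Its singular response then determines the cubic coefficients, as in \cite{RdW}. The angle between the waves is chosen to make their coupling weak.

\subsection{Coupled oscillators}

Consider the Hamiltonian system
\begin{equation}\label{eq:duff}
X_i'=Y_i,\qquad Y_i'=X_i-X_i^3-\beta X_iX_{3-i}^2,\qquad i=1,2 .
\end{equation}
The plane $\mathcal Q=\{X_1=Y_1=0\}$ is invariant. It contains periodic orbits $\Gamma_E$, of energy $E\in(-\frac14,0)$, which surround the point $(X_2,Y_2)=(1,0)$. Let $I(E)$ be the mean value of $X_2^2$ over the region enclosed by $\Gamma_E$.

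\begin{lem}\label{lem:mel}
There are $E_0$ with $I'(E_0)\ne0$ and $\beta_0>0$ such that the following holds for $0<\beta<\beta_0$. Within its energy level, $\Gamma_{E_0}$ is hyperbolic and has a transverse homoclinic orbit.
\end{lem}

\begin{proof}
For $\beta=0$ the first oscillator has the homoclinic solution $X_1=\sqrt2\sech\tau$. By the theorem of Holmes and Marsden \cite{HM}, it is enough that the Melnikov function
\[
M(s)=\int_\R\sech^2\tau\;(X_2^2)'(\tau+s)\dd\tau
\]
has a simple zero, where $X_2$ runs along $\Gamma_{E_0}$. An orbit of small amplitude $r$ is $X_2=1+r\cos\varpi\tau+O(r^2)$, with frequency $\varpi$ close to $\sqrt2$. Then, in $C^1$,
\[
M(s)=-2r\varpi\,\frac{\pi\varpi}{\sinh(\pi\varpi/2)}\,\sin\varpi s+O(r^2).
\]
So $M$ has simple zeros for all $E$ close to $-\frac14$. The function $I$ is analytic, with limits $1$ and $4/5$ at the two ends of its interval. Hence its derivative is nonzero at energies arbitrarily close to $-\frac14$.
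\end{proof}

With the coefficients of Lemma~\ref{lem:coef}, define
\[
K_n(\omega)=\sum_{j\ge1}j^{1-n}\,y_jr_j\cos2j\omega,\qquad n=2,4 .
\]
We have $y_1r_1\ge5/9$, and $|y_jr_j|\le9j\cdot9^{-j}$ for $j\ge2$. So the terms with $j\ge2$ add up to at most $1/8$ in absolute value. Therefore
\[
K_2(0)>0,\qquad K_4(0)>0,\qquad K_2(\pi/2)<0 .
\]
By continuity we can fix $\omega\in(0,\pi/2)$ such that $\cos\omega$ is irrational and
\begin{equation}\label{eq:omega}
0<K_2(\omega)/K_2(0)<\beta_0 .
\end{equation}
Let $k_1,k_2$ be the unit vectors with directions $\omega_1=0$ and $\omega_2=\omega$. Let $\T$ be the torus whose wave vectors are $n_1k_1+n_2k_2$, with $n_1,n_2$ integers. Since $\cos\omega$ is irrational, the only wave vectors of length one are $\pm k_1$ and $\pm k_2$.

\subsection{Singular cubic coefficients}

We work in the invariant space $\{\mathsf I\psi=\psi\}$. There the coordinates $(A_i,B_i)$ of Proposition~\ref{prop:coord} for $k_i$ are real. Fix a small $\nu$, and take $\sigma=z_\nu$ and $\kappa=1/F_\nu(z_\nu)$, so that $\mu_\pm=0$. By Lemmas~\ref{lem:res} and~\ref{lem:zeros}, zero is the only imaginary eigenvalue of $\Lin$, and its generalized eigenspace has dimension four. Moreover, $\Lin_k^{-1}$ is bounded uniformly in $\nu$ for $|k|\ne0,1$.

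The operator $\Lin$ is sectorial on $H^1$, with domain $H^3$, and \eqref{eq:abs} depends polynomially on $(\psi,\kappa,\sigma)$. We apply the equivariant center manifold theorem in Hilbert spaces, with parameters \cite[Chapter 2]{HI}. It gives a four-dimensional locally invariant manifold, of any prescribed finite smoothness in the coordinates and in $(\kappa,\sigma)$.

Translations by half periods change the signs of $(A_1,B_1)$ and of $(A_2,B_2)$ separately. A reflection exchanges the two pairs, up to sign. So the reduced form of \eqref{eq:AB} has no terms of even degree, and both pairs have the same coefficients. Let $-a$ and $-b$ be the coefficients of $A_i^3$ and $A_iA_{3-i}^2$ in $\dot B_i$. Let $d_1$ be the coefficient of $A_i^3$ in $\dot A_i$, and $d_2$ that of $A_i^2B_i$ in $\dot B_i$. Put $d=3d_1+d_2$.

\begin{prop}\label{prop:cubic}
Let $C_\gamma=64/(27\sqrt3\,\gamma^2)$. At $\mu_\pm=0$, as $\nu\to0$,
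\[
4\nu a\to C_\gamma K_2(0),\qquad 4\nu b\to C_\gamma K_2(\omega),\qquad 8\nu^2d\to C_\gamma K_4(0).
\]
\end{prop}

\begin{proof}
The manifold has the form $\psi=\Phi+\Xi+\cdots$, where now
\[
\Phi=\sum_i2\Re\Big(\big(A_iw_0+B_iw_1\big)(\theta-\omega_i)\,e^{ik_i\cdot x}\Big).
\]
The term $\Non(\Phi,\Phi)$ contains only the modes $0$, $\pm2k_i$ and $\pm k_1\pm k_2$, none of which has length one. Hence the quadratic part $\Xi$ solves
\[
\sum_iB_i\,\partial_{A_i}\Xi=\Lin\Xi+\Non(\Phi,\Phi).
\]
The operator on the left is nilpotent on quadratic polynomials. So the coefficients of $\Xi-\avx\Xi$ are bounded in $H^2$, uniformly in $\nu$. The uniform part is
\[
\avx\Xi=\sum_i\big(A_i^2g_0+A_iB_ig_1+B_i^2g_2\big)(\theta-\omega_i).
\]
By \eqref{eq:feed},
\[
\nu\partial_\theta^2g_0=-\mathsf m+o(1),\qquad\nu\partial_\theta^2g_1=2g_0+O(1).
\]
Writing $\mathsf m=\sum_j\mathsf m_j\cos2j\theta$, we obtain in $H^2_\theta$
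\[
\nu g_0\to\sum_j\frac{\mathsf m_j}{4j^2}\cos2j\theta,\qquad
\nu^2g_1\to-\sum_j\frac{\mathsf m_j}{8j^4}\cos2j\theta .
\]
The cubic terms of \eqref{eq:AB} are the projections of $\Non(\Phi,\Xi)+\Non(\Xi,\Phi)$. Up to terms with bounded coefficients, this expression equals $\Non(\Phi,\avx\Xi)$. The function $g_2$ does not enter $a$, $b$, $d_1$ or $d_2$. By \eqref{eq:feed},
\begin{align*}
a&=-\ell(g_0)+o(\nu^{-1}), & b&=-\ell\big(g_0(\cdot-\omega)\big)+o(\nu^{-1}),\\
d_1&=O(\nu^{-1}), & d_2&=\ell(g_1)+o(\nu^{-2}).
\end{align*}
Lemma~\ref{lem:coef} gives the limits.
\end{proof}

\subsection{Existence of the horseshoe}

\begin{proof}[Proof of Theorem~\ref{thm:horse}]
By Proposition~\ref{prop:cubic} and \eqref{eq:omega}, for every small $\nu$ we have $a>0$, $d>0$ and $\beta:=b/a\in(0,\beta_0)$. Fix such a $\nu$, and put $\bar\lambda=I(E_0)\,d/a$.

Let $\delta>0$ be a new small parameter. By Lemma~\ref{lem:tune}, we can choose $\kappa,\sigma$ so that $\mu_\pm$ are the roots of $\mu^2+\delta^2\bar\lambda\mu-\delta^2$. The Taylor coefficients of the reduced equation converge, as $\delta\to0$, to their values at $\mu_\pm=0$. Let $a_\delta$ be the current value of $a$, and set
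\[
A_i=\frac{\delta X_i}{\sqrt{a_\delta}},\qquad B_i=\frac{\delta^2Y_i}{\sqrt{a_\delta}},\qquad\tau=\delta t .
\]
The rescaled field converges to \eqref{eq:duff} in $C^3$ on bounded sets. By symmetry it leaves $\mathcal Q$ invariant. On $\mathcal Q$ it reads
\begin{align*}
X_2'&=Y_2+\delta\,\frac{d_1}aX_2^3+o(\delta),\\
Y_2'&=X_2-X_2^3+\delta\Big(\frac{d_2}aX_2^2-\bar\lambda\Big)Y_2+o(\delta).
\end{align*}
The term of order $\delta$ has divergence $(d/a)X_2^2-\bar\lambda$. Let $\mathcal A(E)$ be the area enclosed by $\Gamma_E$. By Green's formula, the return map on the energy is, in $C^1$ near $E_0$,
\[
E\longmapsto E+\delta\,\frac da\,\mathcal A(E)\big(I(E)-I(E_0)\big)+o(\delta).
\]
Since $I'(E_0)\neq0$, there is a hyperbolic limit cycle $\Gamma^\delta$ close to $\Gamma_{E_0}$. Reversing time in the four-dimensional system if necessary, we may assume that it attracts an annulus $\mathcal C\subset\mathcal Q$ around $\Gamma_{E_0}$ that is independent of $\delta$.

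At $\delta=0$, a thin enough annulus $\mathcal C$ is normally hyperbolic. Its stable manifold $W^s(\mathcal C)$ has dimension three, and meets the energy levels transversally in the manifolds $W^s(\Gamma_E)$. By Lemma~\ref{lem:mel}, $W^u(\Gamma_{E_0})$ intersects $W^s(\mathcal C)$ transversally in $\R^4$.

Compact parts of $W^s(\mathcal C)$, and the strong unstable fibres over $\mathcal C$, depend continuously in $C^1$ on the vector field \cite{Fen1,Fen2}. For small $\delta>0$, the periodic orbit $\Gamma^\delta$ is hyperbolic in $\R^4$. Its unstable manifold is the union of its strong unstable fibres, and its stable manifold contains $W^s(\mathcal C)$. So $\Gamma^\delta$ has a transverse homoclinic orbit.

The Smale--Birkhoff theorem \cite{GH} now gives a horseshoe on the center manifold. It has size $O(\delta)$ in $H^2$, so the corresponding densities are positive.
\end{proof}

\appendix
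\section{Analysis of the Angular Integrals}\label{app}

For real $z>0$ we have $2z^2+1=(\zeta^2+\zeta^{-2})/2$. The Poisson series then gives
\begin{equation}\label{eq:poisson}
\Re\frac{\sin2\theta}{z+i\cos\theta}=\frac{2z\sin2\theta}{2z^2+1+\cos2\theta}
=4z\sum_{j\ge1}(-1)^{j-1}\zeta^{2j}\sin2j\theta .
\end{equation}
The imaginary part changes sign under $\theta\mapsto\theta+\pi$, so it is orthogonal to every $\pi$-periodic function. Pairing with $\sin2\theta$ gives \eqref{eq:F0} for real $z$, and for $\Re z>0$ by analyticity.

At $z=\sigma_*$ we have $\zeta=1/\sqrt3$ and $\mathrm d\zeta/\mathrm dz=-1/2$. Hence
\[
F_0=\frac2{3\sqrt3},\qquad F_0'=0,\qquad
F_0''=-6\zeta\Big(\frac{\mathrm d\zeta}{\mathrm dz}\Big)^2=-\frac{\sqrt3}2 .
\]

\begin{proof}[Proof of Lemma~\ref{lem:coef}]
By \eqref{eq:poisson},
\[
\Re\phi=\frac4{3\sqrt3}\,S,\qquad S=\sum_{j\ge1}s_j\sin2j\theta,\qquad s_j=\Big(-\frac13\Big)^{j-1}.
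\]
Put $s_0=0$. The product formulas for sine and cosine give
\begin{align*}
(1+\gamma\cos2\theta)\,S&=\sum_{j\ge1}\Big(s_j+\frac\gamma2(s_{j-1}+s_{j+1})\Big)\sin2j\theta,\\
(1+\gamma\cos2\theta)\,\partial_\theta S&=\gamma+2\sum_{j\ge1}\Big(js_j+\frac\gamma2\big((j-1)s_{j-1}+(j+1)s_{j+1}\big)\Big)\cos2j\theta .
\end{align*}
The two brackets are $y_j$ and $r_j$. Inserting them in the definitions of $\mathsf m$ and $\ell$ proves the formulas. For $\gamma=3/5$ we have $y_1=9/10$, $r_1=4/5$, and $y_j=0$ for $j\ge2$. This gives \eqref{eq:35}.
\end{proof}

\end{document}
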